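\documentclass{article}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fP}{\mathfrak P}
\newcommand{\cF}{\mathcal F}
\newcommand{\un}{\underline}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}
\title{The polynomial property of partial Euler-Poincar\'e characteristics beyond dd-sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

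\begin{abstract}
We determine the systems of parameters of a finitely generated module over a Noetherian local ring for which a partial Euler-Poincar\'e characteristic $\chi_k(x_1^{n_1},\ldots,x_d^{n_d};M)$ is a polynomial. For all exponents the criterion is a single numerical equality. For large exponents it is a condition on the radicals of annihilators of local cohomology. N.~T.~Cuong and D.~T.~Cuong proved that all $\chi_k$ are polynomials if $\chi_1$ is a polynomial whose monomials form a chain. We show that, for large exponents, it suffices that any two incomparable monomials share at most one variable, and that no weaker condition on the monomials suffices. In particular, the polynomial property passes from $\chi_1$ to all $\chi_k$ in dimension at most three, but not in higher dimension. We also show that a system of parameters with polynomial $\chi_1$ exists only if $R/\Ann M$ is a quotient of a Cohen-Macaulay ring.
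\end{abstract}

\section{Introduction}

Let $M$ be a finitely generated module of dimension $d\geq 1$ over a Noetherian local ring $(R,\fm)$, and let $\un x=(x_1,\ldots,x_d)$ be a system of parameters of $M$. For a tuple $\un n=(n_1,\ldots,n_d)$ of positive integers put $\un x(\un n)=(x_1^{n_1},\ldots,x_d^{n_d})$. We study the partial Euler-Poincar\'e characteristics of the Koszul complex,
$$\chi_k(\un x(\un n);M)=\sum_{l\geq k}(-1)^{l-k}\ell\big(H_l(\un x(\un n);M)\big),\qquad k\geq 1,$$
as functions of $\un n$. The first of them is $\ell(M/\un x(\un n)M)-n_1\cdots n_d\,e(\un x;M)$.

Garcia Roig and Kirby \cite{GK} found that these functions need not be polynomials, even for large $\un n$. They are polynomials exactly when certain colon modules stabilize uniformly in all the exponents; this is due to N.~T.~Cuong \cite{C90} for $k=1$, and to N.~T.~Cuong and D.~T.~Cuong \cite[Theorem 1.1]{CC07} in general. The main result of \cite{CC07} gives a class of systems of parameters for which this happens, the dd-sequences. By \cite[Theorems 1.2, 1.3 and Corollary 3.6]{CC07}, $\un x$ is a dd-sequence if and only if
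\begin{equation}\label{chain}
\chi_1(\un x(\un n);M)=\sum_{i=0}^{d-1}a_i\,n_1\cdots n_i\quad\text{for all }\un n
\end{equation}
with constants $a_i$, and then every $\chi_k(\un x(\un n);M)$ is a polynomial of the same form. Later work has stayed within this class. D.~T.~Cuong and Nam \cite{CN} and Nam \cite{N} describe the coefficients by multiplicities of subquotients. By \cite{CC17}, a system of parameters which is a dd-sequence exists if and only if $R/\Ann M$ is a quotient of a Cohen-Macaulay local ring.

Two questions remain. Which systems of parameters have the polynomial property? And can the hypothesis \eqref{chain} be replaced by the weakest conceivable one, namely that $\chi_1(\un x(\un n);M)$ is some polynomial? We answer both, with no assumption on $R$.

We write $[d]=\{1,\ldots,d\}$. For $J\subseteq[d]$ let $J^c$ be its complement and
$$\un x_J=(x_j)_{j\in J},\qquad \un x_J(\un n)=(x_j^{n_j})_{j\in J},\qquad u_J=\prod_{i\notin J}x_i,\qquad \un n^J=\prod_{j\in J}n_j.$$
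The inequality $\un n\geq n_0$ means that $n_i\geq n_0$ for all $i$.

There are five further sections. Section 2 shows that $\chi_k$ always lies above an explicit polynomial, and that one value decides whether the two coincide. With $e(-;-)$ the multiplicity symbol, set
$$e_{k,F}=\sum_{l\geq k}(-1)^{l-k}e\big(\un x_F;H_l(\un x_{F^c};M)\big),\qquad F\subseteq[d].$$

\begin{theorem}\label{A}
For every system of parameters $\un x$ of $M$, every $k\geq1$ and every $\un n$,
\begin{equation}\label{lower}
\chi_k(\un x(\un n);M)\geq\sum_{F\subseteq[d]}e_{k,F}\prod_{i\in F}(n_i-1).
\end{equation}
Moreover, the following are equivalent:

(i) $\chi_k(\un x(\un n);M)$ is a polynomial for all $\un n\geq1$.

(ii) Equality holds in \eqref{lower} for all $\un n\geq 1$.

(iii) $\chi_k(x_1^2,\ldots,x_d^2;M)=\sum_{F\subseteq [d]}e_{k,F}$.
\end{theorem}

For $k=1$ and a generalized Cohen-Macaulay module this reduces to Trung's criterion for standard systems of parameters \cite[Theorem 2.1]{T}.

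Section 3 treats large exponents. Denote by $K_{<k}(\un y;M)$ the truncated Koszul complex
$$0\longrightarrow K_{k-1}/\partial K_k\longrightarrow K_{k-2}\longrightarrow\cdots\longrightarrow K_0\longrightarrow0,$$
where $K_l=K_l(\un y;M)$ sits in cohomological degree $-l$. Thus $K_{<1}(\un y;M)=M/\un yM$.

\begin{theorem}\label{B}
(a) For each $k\geq1$ the following are equivalent:

(i) $\chi_k(\un x(\un n);M)$ is a polynomial for $\un n\gg0$.

(ii) For every $J\subsetneq[d]$ and all $\un n\gg0$, some power of $u_J$ annihilates
$$H^j_\fm\big(K_{<k}(\un x_J(\un n);M)\big)\quad\text{for all } j\leq d-|J|-k.$$

(iii) For every $J\subsetneq[d]$, the condition in (ii) holds for infinitely many tuples of the form $\un n=(m,\ldots,m)$.

\noindent
(b) The functions $\chi_1(\un x(\un n);M),\ldots,\chi_k(\un x(\un n);M)$ are all polynomials for $\un n\gg0$ if and only if, for every $J\subsetneq[d]$ and all $\un n\gg0$, some power of $u_J$ annihilates $H^j_\fm(H_l(\un x_J(\un n);M))$ for all $l<k$ and $j<d-|J|$.
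\end{theorem}

The power of $u_J$ may depend on $\un n$, so no uniformity is assumed. For $k=1$ and complete $R$, the condition says that $M/\un x_J(\un n)M$ is Cohen-Macaulay and equidimensional away from the hypersurfaces $x_i=0$, $i\notin J$. For $d=2$ it says only that a power of $x_1x_2$ annihilates $H^0_\fm(M)$ and $H^1_\fm(M)$.

Sections 4 and 5 settle the second question. If $\chi_k(\un x(\un n);M)$ is a polynomial for $\un n\gg0$, then it has the form $\sum_{F\subsetneq[d]}a_F\un n^F$, and we call $\{F: a_F\neq0\}$ its {\it support}. The support of \eqref{chain} is a chain. For a family $\cF$ of subsets of $[d]$ consider the weaker condition
\begin{equation}\tag{$*$}
F,G\in\cF\ \text{ and }\ |F\cap G|\geq2\quad\Longrightarrow\quad F\subseteq G\ \text{ or }\ G\subseteq F.
\end{equation}

\begin{theorem}\label{C}
Let $\cF$ be a family of proper subsets of $[d]$.

\noindent
(a) Assume that $\cF$ satisfies $(*)$. If $\chi_k(\un x(\un n);M)$ is, for $\un n\gg0$, a polynomial with support in $\cF$, then $\chi_l(\un x(\un n);M)$ is a polynomial for $\un n\gg0$ for every $l\geq k$.

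\noindent
(b) Assume that $\cF$ does not satisfy $(*)$. Then over any field $K$ there is a finitely generated $K[[x_1,\ldots,x_d]]$-module $M$ of dimension $d$ such that $\chi_1(\un x(\un n);M)$ is, for all $\un n\geq1$, a polynomial with support in $\cF$, while $\chi_2(\un x(\un n);M)$ is not a polynomial for $\un n\gg0$.

\noindent
(c) Assume that $d\geq3$ and that $\cF$ is not a chain. Then there is such a module for which $\chi_1(\un x(\un n);M)$ is as in (b), while $\chi_2(\un x(\un n);M)$ is not given by a polynomial on the whole range $\un n\geq1$.
\end{theorem}

Condition $(*)$ holds for every polynomial of degree at most $2$, hence always when $d\leq3$. On the other hand, for $d=4$ there is a module with
$$\chi_1(\un x(\un n);M)=n_1n_2(n_3+n_4),\qquad \chi_2(\un x(\un n);M)=\min\{n_1,n_2\}.$$
By (c), the restriction to large exponents in (a) cannot be dropped.

The last section removes the dd-sequence hypothesis from the existence theorem of \cite{CC17}. The new implication is (i) $\Rightarrow$ (iii).

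\begin{theorem}\label{D}
The following are equivalent:

(i) $M$ has a system of parameters $\un x$ such that $\ell(M/\un x(\un n)M)$ is a polynomial for $\un n\gg0$.

(ii) $M$ has a system of parameters $\un x$ such that every $\chi_k(\un x(\un n);M)$ is a polynomial for all $\un n\geq1$.

(iii) $R/\Ann M$ is a quotient of a Cohen-Macaulay local ring.
\end{theorem}

\section{Partial Euler-Poincar\'e characteristics}

Let $L$ be a finitely generated module and $\un y=(y_1,\ldots,y_s)$ a sequence in $\fm$ with $\ell(L/\un yL)<\infty$. The multiplicity symbol $e(\un y;L)$ is additive in $L$ and non-negative, it is positive exactly when $\dim L=s$, and it equals $\ell(L)$ when $s=0$. Moreover,
$$e(\un y;L/z^aL)-e(\un y;0:_Lz^a)=a\,e(\un y,z;L)$$
whenever the right side is defined; see \cite[Section 4.7]{BH}. We shall often use the exact sequence
\begin{equation}\label{kos}
0\longrightarrow H_l(\un y;L)/zH_l(\un y;L)\longrightarrow H_l(\un y,z;L)\longrightarrow 0:_{H_{l-1}(\un y;L)}z\longrightarrow0,
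\end{equation}
which is valid for all $\un y$ and $z$.

Fix $k\geq1$. For $F\subseteq[d]$ define
$$f_F(\un n)=\sum_{l\geq k}(-1)^{l-k}e\big(\un x_F;H_l(\un x_{F^c}(\un n);M)\big).$$
This function depends only on the $n_i$ with $i\notin F$. We have $f_\emptyset(\un n)=\chi_k(\un x(\un n);M)$, $f_{[d]}=0$ and $f_F(1,\ldots,1)=e_{k,F}$. The next identity is a one-step form of a formula of N.~T.~Cuong and Khoi \cite[Corollary 2.2]{CK}.

\begin{lemma}\label{step}
Let $i\notin F$, $G=F\cup\{i\}$ and $H=H_{k-1}(\un x_{G^c}(\un n);M)$. Then
$$f_F(\un n)=n_if_G(\un n)+t_{F,i}(\un n),\qquad\text{where } t_{F,i}(\un n)=e(\un x_F;0:_Hx_i^{n_i}).$$
As a function of $n_i$, the term $t_{F,i}$ is non-decreasing, concave and eventually constant.
\end{lemma}

\begin{proof}
Put $H_l=H_l(\un x_{G^c}(\un n);M)$ and $z=x_i^{n_i}$. By \eqref{kos},
$$f_F(\un n)=e(\un x_F;0:_Hz)+\sum_{l\geq k}(-1)^{l-k}\big(e(\un x_F;H_l/zH_l)-e(\un x_F;0:_{H_l}z)\big),$$
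and the last sum is $n_if_G(\un n)$. The submodules $0:_Hx_i^a$ increase with $a$ and stabilize. Multiplication by $x_i$ embeds $(0:_Hx_i^{a+1})/(0:_Hx_i^a)$ in $(0:_Hx_i^a)/(0:_Hx_i^{a-1})$, which gives the concavity.
\end{proof}

\begin{lemma}\label{poly}
Suppose that $\chi_k(\un x(\un n);M)$ is a polynomial for $\un n\geq n_0$. Then there are constants $a_E$, $E\subsetneq[d]$, such that for all $F$, all $i\notin F$ and all $\un n\geq n_0$,
$$f_F(\un n)=\sum_{E\supseteq F}a_E\,\un n^{E\setminus F},\qquad t_{F,i}(\un n)=\sum_{E\supseteq F,\ i\notin E}a_E\,\un n^{E\setminus F}.$$
In particular $t_{F,i}(\un n)$ is independent of $n_i\geq n_0$.
\end{lemma}

\begin{proof}
Assume that $f_F$ is a polynomial for $\un n\geq n_0$, and fix all variables except $n_i$. Then $t_{F,i}$ is an eventually constant polynomial in $n_i\geq n_0$, hence is constant. So $f_F$ has degree at most one in $n_i$, the coefficient of $n_i$ is $f_{F\cup\{i\}}$, and the remaining part is $t_{F,i}$. The formulas follow by induction on $|F|$. The monomial $\un n^{[d]}$ does not occur because $f_{[d]}=0$.
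\end{proof}

\noindent
{\it Proof of Theorem \ref{A}.}
Let $\un n(j)$ be obtained from $\un n$ by replacing its first $j$ entries by $1$. Since $t_{F,j}$ is non-decreasing in $n_j$, Lemma \ref{step} gives, for $F\subseteq[j-1]$,
\begin{equation}\label{ineq}
f_F(\un n(j-1))\geq f_F(\un n(j))+(n_j-1)f_{F\cup\{j\}}(\un n(j)).
\end{equation}
By induction on $j$ we obtain
$$\chi_k(\un x(\un n);M)\geq\sum_{F\subseteq[j]}f_F(\un n(j))\prod_{i\in F}(n_i-1),$$
and the case $j=d$ is \eqref{lower}.

If (i) holds, then each inequality \eqref{ineq} is an equality by Lemma \ref{poly}, so (ii) holds. Clearly (ii) implies (i) and (iii).

Assume (iii), and let $D(\un n)$ be the left side of \eqref{lower} minus the right side. Then $D\geq0$, $D$ is concave in each variable by Lemma \ref{step}, and $D(2,\ldots,2)=0$. A non-negative concave function on the positive integers which vanishes at some $a\geq2$ also vanishes at $a-1$ and $a+1$, hence everywhere. Applying this to the variables one after another gives $D=0$. \qed

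\medskip
We record one more consequence of \eqref{kos} for later use.

\begin{lemma}\label{kill}
If $w$ annihilates $0:_{L/(y_1,\ldots,y_{t-1})L}y_t$ for $t=1,\ldots,s$, then $w^{2^s}$ annihilates $H_l(y_1,\ldots,y_s;L)$ for all $l\geq1$.
\end{lemma}

\begin{proof}
Use induction on $s$. In \eqref{kos} with $\un y=(y_1,\ldots,y_{s-1})$ and $z=y_s$, both outer terms are annihilated by $w^{2^{s-1}}$.
\end{proof}

\section{Annihilators of local cohomology}

We begin with a known reduction; see Puthenpurakal \cite{P}. Completion affects neither the lengths nor the annihilation conditions in Theorem \ref{B}, so we may assume that $R$ is complete. Choose a field or a complete discrete valuation ring $V$ and a local homomorphism $V\to R$ inducing an isomorphism of residue fields. Then $M$ is finite over $A=V[[X_1,\ldots,X_d]]$, with $X_i$ acting as $x_i$. If $V$ is a field, put $B=A$. Otherwise, since $M/\un xM$ has finite length, there is $\Delta\in\Ann_AM$ outside $(X_1,\ldots,X_d)$, and we put $B=A/(\Delta)$. Passing from $R$ to $B$ preserves Koszul homology, lengths and local cohomology.

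Hence, {\it in this section and the next, we assume that $R$ is a complete Gorenstein ring of dimension $d$ and that $\un x$ is a system of parameters of $R$.}

\begin{definition}
Let $J\subsetneq[d]$, and let $L$ be a finitely generated module annihilated by a power of $(\un x_J)$. We call $L$ {\it $J$-admissible} if a power of $u_J$ annihilates $H^j_\fm(L)$ for all $j<d-|J|$.
\end{definition}

\begin{lemma}\label{adm}
The module $L$ is $J$-admissible if and only if
$$\depth L_\fp\geq\hgt\fp-|J|\quad\text{for all primes }\fp\supseteq(\un x_J)\text{ with }u_J\notin\fp,$$
where the zero module has infinite depth. Consequently:

(i) $R/(\un x_J(\un n))$ is $J$-admissible.

(ii) If $0\to L'\to L\to L''\to0$ is exact and $L''$ is $J$-admissible, then $L$ is $J$-admissible if and only if $L'$ is.

(iii) If $L$ is $J$-admissible, every associated prime of $L$ not containing $u_J$ has height $|J|$.
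\end{lemma}

\begin{proof}
By local duality, $L$ is $J$-admissible if and only if $\Ext^i_R(L,R)_\fp=0$ for all $i>|J|$ and all $\fp$ with $u_J\notin\fp$. If $L_\fp\neq0$, the largest $i$ with $\Ext^i_R(L,R)_\fp\neq0$ is $\hgt\fp-\depth L_\fp$. This proves the equivalence. Statements (i) and (iii) are now clear, and (ii) follows from the depth lemma.
\end{proof}

The next lemma lets us change one exponent at a bounded cost. The factorization of a multiplication map used in its proof also underlies the splitting theorems of N.~T.~Cuong and Quy \cite[Section 3]{CQ}. We need the following result of Schenzel \cite[Satz 2.4.5]{S}: if $\dim L=t$ and $y$ is a parameter element of $L$, then $\prod_{j<t}\Ann H^j_\fm(L)$ annihilates $0:_Ly$.

\begin{lemma}\label{exchange}
Let $L$ be a finitely generated module of dimension $t\geq1$, let $x$ be a parameter element of $L$, and let $u\in R$. Suppose that $(ux)^cH^j_\fm(L)=0$ for all $j<t$, where $c\geq 1$. Let $g\geq c(t+1)$ and $a,b\geq g$. If $u^s$ annihilates $H^j_\fm(L/x^aL)$ for all $j<t-1$, then $u^{2s+4g}$ annihilates $H^j_\fm(L/x^bL)$ for all $j<t-1$.
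\end{lemma}

\begin{proof}
Put $T=H^0_{(x)}(L)$ and $e=ct$. By Schenzel's result, $(ux)^eT=0$. For $m\geq g$ consider the inclusion $\iota_m:x^mL\to L$ and the surjection
$$\pi_m:x^mL\longrightarrow L/T,\qquad x^mv\longmapsto v+T.$$
The kernel of $\pi_m$ is $x^mT$, which is annihilated by $u^e$. Hence $u^e$ annihilates the kernel and the cokernel of every $H^j_\fm(\pi_m)$. Next, $u^e\iota_m$ is the composite
$$x^mL\xrightarrow{\ \pi_m\ }L/T\xrightarrow{\ (ux)^e\ }L\xrightarrow{\ x^{m-e}\ }L.$$
Since $m-e\geq c$, the element $u^cx^{m-e}$ annihilates $H^j_\fm(L)$ for $j<t$. Therefore
$$u^gH^j_\fm(\iota_m)=0\qquad(j<t).$$

Fix $j<t-1$ and consider the exact sequence
$$H^j_\fm(x^mL)\to H^j_\fm(L)\to H^j_\fm(L/x^mL)\to H^{j+1}_\fm(x^mL)\to H^{j+1}_\fm(L).$$
Its first and last maps are annihilated by $u^g$. Taking $m=a$, we see that $u^{s+g}$ annihilates both $H^j_\fm(L)$ and $H^{j+1}_\fm(x^aL)$. Using $\pi_a$ and then $\pi_b$, we find that $u^{s+g+2e}$ annihilates $H^{j+1}_\fm(x^bL)$. Taking $m=b$, we conclude that $u^{2s+2g+2e}$ annihilates $H^j_\fm(L/x^bL)$. As $e\leq g$, the lemma follows.
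\end{proof}

For a module $N$ we abbreviate $N_J(\un n)=N/\un x_J(\un n)N$.

\begin{proposition}\label{core}
Let $N$ be a finitely generated module of dimension $d$. The following are equivalent:

(i) $\chi_1(\un x(\un n);N)$ is a polynomial for $\un n\gg0$.

(ii) There are $c$ and $n_0$ such that $u_J^cH^j_\fm(N_J(\un n))=0$ for all $J\subsetneq[d]$, $j<d-|J|$ and $\un n\geq n_0$.

(iii) For every $J\subsetneq[d]$ there are infinitely many $m$ such that $N_J(m,\ldots,m)$ is $J$-admissible.

\noindent
If $\chi_1(\un x(\un n);N)$ is a polynomial for $\un n\geq n_0$, then (ii) holds with this $n_0$, and
\begin{equation}\label{tors}
x_i^{n_0}H^0_{(x_i)}(N_J(\un n))=0\qquad(i\notin J,\ \un n\geq n_0).
\end{equation}
\end{proposition}

\begin{proof}
(i) $\Rightarrow$ (ii). Let the function be a polynomial for $\un n\geq n_0$. By Lemma \ref{poly}, the length of $0:x_i^a$ in $N_{[d]\setminus\{i\}}(\un n)$ is independent of $a\geq n_0$. This proves \eqref{tors} for $J=[d]\setminus\{i\}$. For any $J$ with $i\notin J$, it follows that $x_i^av\in\un x_J(\un n)N$ implies
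$$x_i^{n_0}v\in\un x_J(\un n)N+\sum_{h\notin J\cup\{i\}}x_h^mN\qquad\text{for all }m\geq n_0.$$
Krull's intersection theorem now gives \eqref{tors} in general.

Fix $J$ and $\un n\geq n_0$, and put $L=N_J(\un n)$. By \eqref{tors}, Lemma \ref{kill} applies to $L$, the sequence $(x_i^m)_{i\notin J}$ and $w=u_J^{n_0}$, for every $m\geq n_0$. So $u_J^{2^dn_0}$ annihilates $H_l((x_i^m)_{i\notin J};L)$ for $l\geq1$. For $l=d-|J|-j$ the direct limit of these modules over $m$ is $H^j_\fm(L)$. Hence (ii) holds with $c=2^dn_0$.

(ii) $\Rightarrow$ (i). Take $J=[d]\setminus\{i\}$ and $\un n\geq n_0$. The submodule $0:x_i^a$ of $N_J(\un n)$ has finite length, so it is annihilated by $x_i^c$. Thus it is independent of $a\geq c$. By Lemma \ref{step}, $\chi_1(\un x(\un n);N)$ is an affine function of each single variable on the range $\un n\geq\max\{c,n_0\}$. By interpolation it is a polynomial there.

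(ii) $\Rightarrow$ (iii) is clear.

(iii) $\Rightarrow$ (ii). We find suitable constants for each $J$ by induction on $|J|$. For $J=\emptyset$ there is nothing to prove, since $N_\emptyset(\un n)=N$. Let $J\neq\emptyset$, and suppose that $c\geq1$ and $n_0$ work for all proper subsets of $J$. Put $g=\max\{n_0,c(d+1)\}$. By (iii) there are $m\geq g$ and $s$ such that $u_J^s$ annihilates $H^j_\fm(N_J(m,\ldots,m))$ for $j<d-|J|$.

Let $i\in J$ and $\un n'\geq g$. The module $L=N_{J\setminus\{i\}}(\un n')$ has dimension $d-|J|+1$, the element $x_i$ is a parameter element of $L$, and $u_{J\setminus\{i\}}=u_Jx_i$. So Lemma \ref{exchange} applies with $x=x_i$ and $u=u_J$. It shows that if the $i$-th entry of $\un n'$ is replaced by another integer $\geq g$, then an exponent $s'$ of $u_J$ valid for $N_J(\un n')$ need only be replaced by $2s'+4g$. For any $\un n\geq g$ we can pass from $N_J(m,\ldots,m)$ to $N_J(\un n)$ by $|J|$ such changes. The resulting exponent depends only on $s$, $g$ and $|J|$.
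\end{proof}

To treat higher $k$, fix a resolution $P_\bullet$ of $M$ by finitely generated free modules, with syzygies $\Omega^0=M,\Omega^1,\Omega^2,\ldots$. Since $\un x_J(\un n)$ is $R$-regular, $H_l(\un x_J(\un n);M)\cong\Tor^R_l(R/(\un x_J(\un n)),M)$. In particular,
\begin{equation}\label{shift}
\chi_{l+k-1}(\un x(\un n);M)=\chi_l(\un x(\un n);\Omega^{k-1}\oplus R)\qquad(k,l\geq1).
\end{equation}

\noindent
{\it Proof of Theorem \ref{B}.}
Fix $J$ and $\un n$, and put $\overline R=R/(\un x_J(\un n))$, $C_l=\Omega^l\otimes\overline R$ and $t=d-|J|$.

(a) The complexes $K(\un x_J(\un n);M)$ and $\overline P=P\otimes\overline R$ are isomorphic in the derived category of $R$. Hence $K_{<k}(\un x_J(\un n);M)$ is isomorphic there to
$$0\longrightarrow C_{k-1}\longrightarrow\overline P_{k-2}\longrightarrow\cdots\longrightarrow\overline P_0\longrightarrow0.$$
As $\depth\overline R=t$, the subcomplex formed by $\overline P_{k-2},\ldots,\overline P_0$ has no local cohomology in degrees $\leq t-k+1$. Therefore
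$$H^j_\fm\big(K_{<k}(\un x_J(\un n);M)\big)\cong H^{j+k-1}_\fm(C_{k-1})\qquad(j\leq t-k).$$
So the condition in (ii) says that $C_{k-1}$, or equivalently $C_{k-1}\oplus\overline R$, is $J$-admissible. By \eqref{shift}, statement (a) follows from Proposition \ref{core} applied to $N=\Omega^{k-1}\oplus R$.

(b) We have $C_0=H_0(\un x_J(\un n);M)$, and for $l\geq1$ there is an exact sequence
$$0\longrightarrow H_l(\un x_J(\un n);M)\longrightarrow C_l\longrightarrow\overline P_{l-1}\longrightarrow C_{l-1}\longrightarrow0.$$
Suppose that $C_{l-1}$ is $J$-admissible. By Lemma \ref{adm}, so is the kernel of $\overline P_{l-1}\to C_{l-1}$, and then $C_l$ is $J$-admissible if and only if $H_l(\un x_J(\un n);M)$ is. Thus $C_0,\ldots,C_{k-1}$ are all $J$-admissible if and only if the modules $H_l(\un x_J(\un n);M)$ with $l<k$ are. Now apply (a). \qed

\begin{remark}
The proof of Proposition \ref{core} gives a test with finitely many steps. Treat the sets $J$ in order of size. For each $J$ it suffices to examine one exponent $m\geq\max\{n_0,c(d+1)\}$, where $c$ and $n_0$ are the constants already found for the proper subsets of $J$.
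\end{remark}

\section{Higher partial Euler-Poincar\'e characteristics}

We keep the assumptions of Section 3. The idea is that, under $(*)$, the elements of $\un x_J$ can be ordered so that they behave like a d-sequence wherever $u_J$ is invertible. The filtration of Koszul homology used in Step 2 below is familiar for d-sequences; compare \cite[Lemma 4.2]{CC07}.

\medskip
\noindent
{\it Proof of Theorem \ref{C}(a).}
Put $N=\Omega^{k-1}\oplus R$. By \eqref{shift} there is $n_0$ such that
$$\chi_1(\un x(\un n);N)=\sum_{E\in\cF}a_E\,\un n^E\qquad(\un n\geq n_0),$$
and we must show that every $\chi_l(\un x(\un n);N)$ is a polynomial for $\un n\gg0$. By Proposition \ref{core}, the formula \eqref{tors} holds, and $N_J(\un n)$ is $J$-admissible for all $J\subsetneq[d]$ and $\un n\geq n_0$. By Theorem \ref{B}(b) and Lemma \ref{adm}, it suffices to prove the following.

\medskip
\noindent
{\bf Claim.} {\it Let $J\subsetneq[d]$ and $r=|J|$, and let $\fp\supseteq(\un x_J)$ be a prime with $u_J\notin\fp$. Put $\sigma=\hgt\fp-r$. Then $\depth H_l(\un x_J(\un n);N_\fp)\geq\sigma$ for all $l\geq1$ and $\un n\geq2^dn_0$.}

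\medskip
Put $I=J^c$. If $|I|=1$, then $\sigma=0$ and the claim is trivial. Assume that $|I|\geq2$. By $(*)$, the members of $\cF$ containing $I$ form a chain. After renumbering we may therefore assume that $J=\{1,\ldots,r\}$ and that
\begin{equation}\label{order}
E\in\cF,\quad E\supseteq I\cup\{j\},\quad 1\leq i<j\leq r\quad\Longrightarrow\quad i\in E.
\end{equation}
For $\un n\geq n_0$ and $t\leq r$ write
$$y_t=x_t^{n_t},\qquad L_t=N_\fp/(y_1,\ldots,y_t)N_\fp,\qquad T_t=0:_{L_{t-1}}y_t.$$

\noindent
{\it Step 1: $x_j^{n_0}T_i=0$ for $1\leq i<j\leq r$.}
Put $L=N_{J\setminus\{i,j\}}(\un n)$ and $T=0:_Ly_i$. Apply Lemma \ref{poly} to $\chi_1(\un x(\un n);N)$ with $F=I\cup\{j\}$. By \eqref{order},
$$e(\un x_F;T)=t_{F,i}(\un n)=\sum_{E\supseteq F,\ i\notin E}a_E\,\un n^{E\setminus F}=0,$$
so $\dim T\leq d-r$.

By \eqref{tors} we have $T=H^0_{(x_i)}(L)$ and $T\cap y_iL=y_iT=0$. Hence $T$ embeds in $L/y_iL=N_{J\setminus\{j\}}(\un n)$, which is $(J\setminus\{j\})$-admissible. By Lemma \ref{adm}(iii), an associated prime of $T$ not containing $x_ju_J$ would have dimension $d-r+1$, which is impossible. So a power of $x_ju_J$ annihilates $T$. Thus $u_J^aT\subseteq H^0_{(x_j)}(L)$ for some $a$, and \eqref{tors} gives $x_j^{n_0}T_\fp=0$.

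This holds for all $\un n\geq n_0$. Now let $v\in N_\fp$ satisfy $y_iv\in(y_1,\ldots,y_{i-1})N_\fp$. By what we have just shown,
$$x_j^{n_0}v\in(y_1,\ldots,y_{i-1})N_\fp+\sum_{i<h\leq r,\ h\neq j}x_h^mN_\fp\qquad\text{for all }m\geq n_0.$$
Krull's intersection theorem over $R_\fp$ completes Step 1.

\medskip
\noindent
{\it Step 2: if $\un n\geq2^dn_0$ and $l\geq1$, then $H_l(y_1,\ldots,y_r;N_\fp)$ has a finite filtration with factors among $T_1,\ldots,T_r$.}
Write $H_l(j)=H_l(y_1,\ldots,y_j;N_\fp)$. By Step 1 and Lemma \ref{kill} with $w=x_j^{n_0}$, the element $y_j$ annihilates $H_l(j-1)$ for all $l\geq1$. So \eqref{kos} becomes
$$0\to H_1(j-1)\to H_1(j)\to T_j\to0,$$
$$0\to H_l(j-1)\to H_l(j)\to H_{l-1}(j-1)\to0\qquad(l\geq2).$$
Step 2 follows by induction on $j$.

\medskip
\noindent
{\it Step 3: $\depth T_t\geq\sigma$ for $1\leq t\leq r$.}
Let $z_1,\ldots,z_\sigma\in\fp R_\fp$ be a system of parameters of $R_\fp/(\un x_J)$. For $0\leq t\leq r$ and $m\geq n_0$, the module $L_t/(x_{t+1}^m,\ldots,x_r^m)L_t$ is the localization at $\fp$ of a $J$-admissible module. It is therefore Cohen-Macaulay of dimension $\sigma$, and $z_1,\ldots,z_\sigma$ is regular on it. So if $v\in L_t$ and $z_av\in(z_1,\ldots,z_{a-1})L_t$, then
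$$v\in\bigcap_{m\geq n_0}(z_1,\ldots,z_{a-1},x_{t+1}^m,\ldots,x_r^m)L_t=(z_1,\ldots,z_{a-1})L_t.$$
Hence $\depth L_t\geq\sigma$ for all $t$. Applying the depth lemma twice to the exact sequence
$$0\longrightarrow T_t\longrightarrow L_{t-1}\xrightarrow{\ y_t\ }L_{t-1}\longrightarrow L_t\longrightarrow0,$$
we get $\depth T_t\geq\sigma$.

Steps 2 and 3 prove the claim, and with it Theorem \ref{C}(a). \qed

\begin{remark}
If $\chi_k(\un x(\un n);M)$ is a polynomial for all $\un n\geq1$ and its support is a chain, then every $\chi_l(\un x(\un n);M)$ with $l\geq k$ is a polynomial for all $\un n\geq1$. Indeed, after renumbering, $\chi_1(\un x(\un n);\Omega^{k-1}\oplus R)$ has the form \eqref{chain}, so the theorem of \cite{CC07} applies to $\Omega^{k-1}\oplus R$.
\end{remark}

\section{Examples}

Let $S=K[[x_1,\ldots,x_d]]$, with maximal ideal $\fn$, and put $S_F=S/(\un x_{F^c})$. Write $h_l(L)=\ell(H_l(\un x(\un n);L))$. Let $\varepsilon_1,\ldots,\varepsilon_d$ be the basis of $K_1(\un x(\un n);S)$, and let $V_F$ be the $K$-span of the $\varepsilon_i$ with $i\in F$. Then
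$$H_l(\un x(\un n);S_F)=\textstyle\bigwedge^lV_{F^c}\otimes_KS_F/(\un x_F(\un n)),$$
so $h_0(S_F)=\un n^F$ and $h_1(S_F)=(d-|F|)\un n^F$. If $0\to L\to A\to W\to0$ is exact and $\rho_l$ is the length of the image of $H_l(\un x(\un n);A)$ in $H_l(\un x(\un n);W)$, then
\begin{equation}\label{les}
h_l(L)=h_l(A)-\rho_l+h_{l+1}(W)-\rho_{l+1}.
\end{equation}

Fix incomparable subsets $F,G$ of $[d]$. Put
$$E=F\cap G,\qquad q=d-|E|,\qquad\alpha=|F\setminus G|\cdot|G\setminus F|>0.$$
The subspace $U_l=\bigwedge^lV_{F^c}+\bigwedge^lV_{G^c}$ of $\bigwedge^lV_{E^c}$ is the whole space for $l=0,1$. For $l=2$ it has codimension $\alpha$: the missing basis vectors are the $\varepsilon_a\wedge\varepsilon_b$ with $a\in F\setminus G$ and $b\in G\setminus F$.

\begin{example}\label{ex1}
Suppose that $E\neq\emptyset$. Let $\varphi\in S_E$ be a non-zero non-unit and $W=S_E/(\varphi)$. Let $L$ be the kernel of the natural surjection $A=S_F\oplus S_G\to W$, and put $M=S\oplus L$.

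Let $W_0$ and $W_1$ be the cokernel and the kernel of multiplication by $\varphi$ on $S_E/(\un x_E(\un n))$. They have the same length $w=w(\un n)$, and they are the only non-zero Koszul homology modules of $W$ with respect to $\un x_E(\un n)$. The other variables annihilate $W$, so
$$H_l(\un x(\un n);W)=\textstyle\big(\bigwedge^lV_{E^c}\otimes W_0\big)\oplus\big(\bigwedge^{l-1}V_{E^c}\otimes W_1\big).$$
The image of $H_l(\un x(\un n);A)$ is $U_l\otimes W_0$. Therefore
$$\rho_0=w,\qquad\rho_1=qw,\qquad h_1(W)-\rho_1=w,\qquad h_2(W)-\rho_2=(q+\alpha)w.$$
By \eqref{les}, $h_0(L)=h_0(A)$ and $h_1(L)=h_1(A)+\alpha w$. Since $\dim L<d$, we have $\chi_1(\un x(\un n);L)=h_0(L)$ and $\chi_2(\un x(\un n);L)=h_1(L)-h_0(L)$. Hence
\begin{align*}
\chi_1(\un x(\un n);M)&=\un n^F+\un n^G,\\
\chi_2(\un x(\un n);M)&=(d-|F|-1)\un n^F+(d-|G|-1)\un n^G+\alpha\,w(\un n).
\end{align*}
\end{example}

\begin{example}\label{ex2}
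Suppose that $E=\emptyset$ and $d\geq3$. Choose $a\in F$, $b\in G$ and $c\in[d]\setminus\{a,b\}$. Let $\psi:\fn\to K$ be the $S$-linear map which takes the coefficient of $x_c$. Using $\psi$ and the residue maps, define
$$L_1=\ker(S_F\oplus S_G\oplus\fn\to K),\qquad L_2=\ker(S_F\oplus S_G\to K),$$
and put $M=L_1\oplus L_2^{\oplus(d-2)}$.

We have $H_l(\un x(\un n);K)=\bigwedge^lV_{[d]}$, $h_0(\fn)=\un n^{[d]}+d-1$ and $h_1(\fn)=\binom d2$. For both $L_1$ and $L_2$ we have $\rho_0=1$ and $\rho_1=d$. By \eqref{les},
$$\chi_1(\un x(\un n);L_1)=\un n^F+\un n^G+d-2,\qquad\chi_1(\un x(\un n);L_2)=\un n^F+\un n^G-1.$$
Thus $\chi_1(\un x(\un n);M)=(d-1)(\un n^F+\un n^G)$.

For $L_2$ we have $\rho_2=\dim U_2$. The module $H_2(\un x(\un n);\fn)$ is spanned by the classes of the cycles $\partial(\varepsilon_i\wedge\varepsilon_j\wedge\varepsilon_h)$. If $n_c\geq2$, then $\psi$ sends all of them to zero. If $n_c=1$, it sends $\partial(\varepsilon_c\wedge\varepsilon_a\wedge\varepsilon_b)$ to $\varepsilon_a\wedge\varepsilon_b\notin U_2$. So for $L_1$ the number $\rho_2$ equals $\dim U_2$ when $n_c\geq2$, and is larger when $n_c=1$. By \eqref{les}, $h_1(M)$ is not a polynomial on the range $\un n\geq1$. Neither is $\chi_2(\un x(\un n);M)=h_1(M)-\chi_1(\un x(\un n);M)$.
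\end{example}

\noindent
{\it Proof of Theorem \ref{C}(b) and (c).}
For (b), choose incomparable $F,G\in\cF$ and distinct $s,t\in E=F\cap G$. In Example \ref{ex1} take $\varphi=x_s-x_t$. Then $w(\un n)=\min\{n_s,n_t\}\,\un n^{E\setminus\{s,t\}}$, which is not a polynomial for $\un n\gg0$.

For (c), choose incomparable $F,G\in\cF$. If $E=\emptyset$, use Example \ref{ex2}. If $s\in E$, take $\varphi=x_s^2$ in Example \ref{ex1}. Then $w(\un n)=\min\{n_s,2\}\,\un n^{E\setminus\{s\}}$, which is not a polynomial on the range $\un n\geq1$. \qed

\begin{remark}
The example in the Introduction is the case $F=\{1,2,3\}$, $G=\{1,2,4\}$, $\varphi=x_1-x_2$. In all the examples $M$ can be replaced by a complete local ring, namely the idealization $S\ltimes M$. As an $S$-module this ring is $S\oplus M$, so it has the same functions $\chi_k$.
\end{remark}

\section{Quotients of Cohen-Macaulay rings}

In this section $R$ is again an arbitrary Noetherian local ring. We use two known theorems. By Ratliff's theorem \cite[Theorem 31.7]{M}, $R$ is universally catenary if and only if $\widehat R/\fp\widehat R$ is equidimensional for every prime $\fp$ of $R$. By Kawasaki's theorem \cite[Corollary 1.2]{K}, $R$ is a quotient of a Cohen-Macaulay local ring if and only if it is universally catenary and all its formal fibres are Cohen-Macaulay.

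\medskip
\noindent
{\it Proof of Theorem \ref{D}.}
If (iii) holds, then $M$ has a system of parameters which is a dd-sequence \cite[Theorem 1.3]{CC17}, and (ii) follows from \cite[Theorem 1.3]{CC07}. Clearly (ii) implies (i).

Assume (i). We may suppose that $\Ann M=0$. Let $\fP$ be a non-maximal prime of $\widehat R$, let $\fp=\fP\cap R$, and let $\Phi=\widehat R_\fP/\fp\widehat R_\fP$. The set $J=\{i:x_i\in\fp\}$ is a proper subset of $[d]$, and $u_J\notin\fP$. Fix a large $\un n$ and put $L=M/\un x_J(\un n)M$. Then $L_\fp\neq0$ and $\dim L=t$, where $t=d-|J|$.

By Theorem \ref{B}, a power of $u_J$ annihilates $H^j_\fm(L)$ for all $j<t$. Write $\widehat R$ as a quotient of a regular local ring and apply local duality over that ring, as in Lemma \ref{adm}. This gives the first of the inequalities
$$\depth\widehat L_\fP\geq t-\dim\widehat R/\fP\geq\dim\widehat L_\fP.$$
So $\widehat L_\fP$ is Cohen-Macaulay of dimension $t-\dim\widehat R/\fP$. Since $R_\fp\to\widehat R_\fP$ is flat and local,
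$$\depth\widehat L_\fP=\depth L_\fp+\depth\Phi,\qquad\dim\widehat L_\fP=\dim L_\fp+\dim\Phi$$
by \cite[Proposition 1.2.16 and Theorem A.11]{BH}. Hence $\Phi$ is Cohen-Macaulay. As the fibre over $\fm$ is a field, all formal fibres of $R$ are Cohen-Macaulay.

Finally, let $\fp\neq\fm$ be a prime of $R$ and let $\fP$ be minimal over $\fp\widehat R$. Then $\fP\cap R=\fp$ and $\dim\Phi=0$, so $\dim\widehat R/\fP=t-\dim L_\fp$. This number does not depend on $\fP$. Thus $R$ is universally catenary by Ratliff's theorem, and (iii) follows from Kawasaki's theorem. \qed

\end{document}
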